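\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\ball}{\mathbf{ball}}
\newcommand{\half}{\lfloor k/2\rfloor}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A Trichotomy for the Size of\\ Approximate Vietoris--Rips Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheehy showed that the Vietoris--Rips filtration of $n$ points in a doubling metric has a $(1+\e)$-approximation of size $O(n)$.
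In a general metric, the $k$-skeleton of such an approximation may need $\Omega(n^{k+1})$ simplices.
We determine what lies between these extremes.
For every class of proper geodesic spaces, taken up to bi-Lipschitz changes of the geodesic metric, the optimal size of the $k$-skeleton for small $\e$ is
\[
  \Theta(n),\qquad n^{\half+1+o(1)},\qquad\text{or}\qquad \Theta(n^{k+1}).
\]
The case depends only on whether the graphs $K_{2,t}$ and $K_t$ can be drawn in the spaces with disjoint edges far apart.

This gives a necessary and sufficient condition for linear size.
It is much weaker than doubling and holds, for example, in hyperbolic space and in every hyperbolic group.
Planar and minor-free graph metrics belong to the middle case, and for them the answer is exactly $\Theta(n^{\half+1})$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Topological data analysis studies a finite metric space through the persistent homology of its Vietoris--Rips filtration.
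On $n$ points, the $k$-skeleton of this filtration has $\Theta(n^{k+1})$ simplices, so one looks for a smaller filtration with nearly the same persistence diagrams.
Sheehy~\cite{sheehy} brought the methods of metric approximation to this problem and found $(1+\e)$-approximations of size $O(n)$ when the doubling dimension is bounded.
Some hypothesis is needed, because for general metrics no asymptotic saving is possible when $\e$ is small~\cite{mccabe}.

Many natural geometries are not doubling.
They include hyperbolic space, planar networks, and surfaces with no curvature bound.
The goal of this paper is to find out which geometries allow small approximations, and how small those approximations can be.

We ask the question for finite subsets of geodesic spaces.
Doubling survives a bi-Lipschitz change of the metric, and we ask for guarantees that are equally robust.
That is, they should still hold after path lengths are changed by bounded factors, as happens when the edges of a network are reweighted or a Riemannian metric is multiplied by a density.

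In this setting the question has a complete answer.
Draw a graph in a space using paths of length at most $r$, and try to keep vertex-disjoint edges at least $\delta r$ apart.
Say that a class of spaces \emph{has thetas} if this can be done for all the graphs $K_{2,t}$ with a single $\delta>0$.
Say that it \emph{has cliques} if it can be done for all the graphs $K_t$.
Our main result, Theorem~\ref{thm:main}, gives the optimal size of the $k$-skeleton of a $(1+\e)$-approximation for fixed $k$ and small fixed $\e$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
The class has & Optimal size & Examples\\
\hline
no thetas & $\Theta(n)$ & doubling spaces, $\Hyp^d$, hyperbolic groups\\
thetas but no cliques & $n^{\half+1+o(1)}$ & planar graphs, $\Hyp^2\times\R$\\
cliques & $\Theta(n^{k+1})$ & all graphs, $\Hyp^2\times\Hyp^2$\\
\hline
\end{tabular}
\end{center}

The upper bounds hold for the given metrics and for all of their bi-Lipschitz deformations.
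The lower bounds hold after a deformation of bounded distortion.
No other exponents occur.
In particular, subquadratic size for the $2$-skeleton already forces linear size for every skeleton (Corollary~\ref{cor:linear}).
All of these results concern size, and we do not give fast construction algorithms.

Our main tool is a map that assigns to each close pair of points a \emph{hub} lying almost between them.
A simplex then determines a matrix of hubs.
We build a filtration whose size is governed by the number of distinct matrices, which can be far smaller than the number of simplices.
The geometric work lies in choosing the hubs so that few matrices occur.

\paragraph*{Outline}
Sections~\ref{sec:related} and~\ref{sec:background} cover earlier work and definitions.
Section~\ref{sec:drawings} introduces thetas and cliques.
Section~\ref{sec:hubs} turns hubs into filtrations.
We choose the hubs for spaces without thetas in Section~\ref{sec:no_thetas} and for spaces without cliques in Section~\ref{sec:no_cliques}.
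Section~\ref{sec:lower} produces persistent homology from drawings.
The main theorem and the examples are in Section~\ref{sec:guarantees}.

\section{Related Work}
\label{sec:related}

Sheehy's construction~\cite{sheehy} has been recast using simplicial maps~\cite{dfw} and nerves~\cite{cjs}, and linear size has been achieved for two-parameter filtrations~\cite{alonso}.
These size bounds all assume bounded doubling or Euclidean dimension.
Choudhary et al.~\cite{ckr} treat general metrics, with an approximation factor that grows with $n$.

McCabe~\cite{mccabe} proved that general metrics need exponential size for factors below $\sqrt2$ and superlinear size for every constant factor.
The first of these bounds uses complete multipartite graphs, which maximize the Betti numbers of flag complexes~\cite{bb}.
We use the same graphs and the same rank argument for classes with cliques.
Goff~\cite{goff} found Euclidean point sets whose $k$th Betti number is $\Omega(n^{k/2})$.
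By Sheehy's theorem, only linearly many such classes can be long-lived in a fixed dimension.
The classes we find in planar graphs all persist over a fixed range of scales.

Hyperbolic space has Steiner spanners of linear size~\cite{kw}.
Vietoris--Rips complexes of nearly geodesic hyperbolic spaces are contractible at large scales by a lemma of Rips (see~\cite{bh,br}), but that lemma says little about arbitrary finite subsets.
We borrow from its proof the idea of examining the vertex farthest from a root.

Our two conditions are scale-invariant, bounded-length versions of excluding a fat minor~\cite{gp}.
Having no cliques is a metric analogue of being nowhere dense~\cite{no}.
Separators and flatness in the absence of fat minors are the subject of recent work~\cite{blpp,flmpp}.
Lemma~\ref{lem:ramsey} is a Ramsey statement of the kind used to prove flatness, and we claim no novelty for it.
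The deletion of paths in Lemma~\ref{lem:hierarchy} follows the strategy for the splitter game of Grohe et al.~\cite{gks}.
The ranked hubs of Section~\ref{sec:no_cliques} are modeled on the metric weak coloring numbers of Bourneuf and Pilipczuk~\cite{bp}, whose theorem we use for minor-free graphs.
Hubs themselves come from distance labeling~\cite{chkz}.
The conclusion of Lemma~\ref{lem:clusters} is a form of the metric sparsification property~\cite{ctwy}, and its first step is the usual ball growing argument~\cite{awerbuch}.

\section{Background}
\label{sec:background}

\paragraph*{Geodesic Spaces}
A \textbf{space} $(X,d)$ is a geodesic metric space, with more than one point, whose closed balls $\ball(x,r)$ are compact.
Complete connected Riemannian manifolds are examples.
So are \textbf{metric graphs}, which are finite connected graphs whose edges are intervals of positive length.
A length space with compact closed balls is geodesic by the Hopf--Rinow theorem~\cite{bh}.
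We write $[x,y]$ for a geodesic from $x$ to $y$.
If $w$ is within $\beta$ of $[x,y]$, then
\begin{equation}\label{eq:near}
  d(x,w)+d(w,y)\le d(x,y)+2\beta.
\end{equation}

An \textbf{$L$-deformation} of $(X,d)$ is a space $(X,d')$ with $d/L\le d'\le Ld$.
For a nonempty class of spaces $\X$, we let $\X_L$ be the class of all $L$-deformations of its members.

\paragraph*{Filtrations and Approximations}
For a finite metric space $P$, the \textbf{Vietoris--Rips complex} $\rips_r(P)$ consists of the nonempty subsets of diameter at most $r$.
A filtered CW complex $\{T_r\}_{r>0}$ is a \textbf{$c$-approximation} for $P$ if, in all degrees and over every field, there are maps
\[
  \Hom_*(\rips_r(P))\to\Hom_*(T_{cr})
  \quad\text{and}\quad
  \Hom_*(T_r)\to\Hom_*(\rips_{cr}(P))
\]
that form a commutative diagram with the maps induced by inclusions.
By stability~\cite{ccggo}, the two persistence diagrams can then be matched so that births and deaths agree up to a factor of $c$.

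As in~\cite{sheehy}, we fix a dimension $k\ge1$ and do not pay for the cells that lie beyond it.

\begin{definition}
A \textbf{$(c,k)$-model} for $P$ is a finite filtered simplicial complex that can be made into a $c$-approximation by attaching cells of dimension greater than $k$.
Its \textbf{size} is its total number of simplices.
\end{definition}

The $k$-skeleton of any finite simplicial $c$-approximation is a $(c,k)$-model.
Conversely, the persistence diagrams of a $(c,k)$-model are correct up to a factor of $c$ in all degrees less than $k$.
Every model has at least $|P|$ vertices, as one sees from $\Hom_0$ at small scales.

\begin{lemma}[see~\cite{mccabe}]\label{lem:rank}
If $\rips_r(P)=\rips_{c^2r}(P)$, then every $(c,k)$-model for $P$ has size at least $\dim\Hom_k(\rips_r(P))$.
\end{lemma}
\begin{proof}
The identity of $\Hom_k(\rips_r(P))$ factors through $\Hom_k(T_{cr})$, and every $k$-cell of $T_{cr}$ belongs to the model.
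\end{proof}

\paragraph*{Topological Tools}
We write $\K^{(k)}$ for the $k$-skeleton of a complex $\K$, $\sd\K$ for its barycentric subdivision, and $|\K|$ for its number of simplices.
A simplicial map $f$ induces a homotopic simplicial map $\sd f$ between the subdivisions.
We use homotopy extension and cellular approximation for CW pairs~\cite{hatcher}.
We also use the \textbf{Carrier Lemma}~\cite{bjorner}.
It says that if each simplex $\sigma$ is assigned a contractible subcomplex $\Phi(\sigma)$ of the target, monotonically in $\sigma$, then any two maps that send each $\sigma$ into $\Phi(\sigma)$ are homotopic.

Suppose that $\dim\K\le k$ and that $\phi:\sd^2\K\to\K'$ is simplicial.
Then $\phi$ has a \textbf{simplicial mapping cylinder}.
This is a complex containing $\K\sqcup\K'$, with $O_k(|\K|)$ simplices outside $\K'$, that deformation retracts to $\K'$ and in which the inclusion of $\K$ is homotopic to $\phi$.
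To build it, triangulate $\K\times[0,1]$ with $\K$ at the bottom and $\sd^2\K$ at the top, by coning off the prisms in order of dimension.
Then order the vertices of $\sd^2\K$.
For each simplex $v_0<\dots<v_j$ and each $i\le j$, add $\{v_0,\dots,v_i,\phi(v_i),\dots,\phi(v_j)\}$ and its faces.
Moving each $v$ to $\phi(v)$, in decreasing order, gives the deformation retraction.

\section{Thetas and Cliques}
\label{sec:drawings}

\begin{definition}
A \textbf{$\delta$-drawing} of a graph in $X$ at scale $r>0$ maps the vertices to points, and the edges to paths of length at most $r$ between those points, so that edges with no common vertex are at distance at least $\delta r$.
A class $\X$ \textbf{has thetas} if, for some $\delta>0$, every $K_{2,t}$ has a $\delta$-drawing at some scale in some member of $\X$.
It \textbf{has cliques} if the same holds for the complete graphs $K_t$.
\end{definition}

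A class with cliques has thetas.
A $\delta$-drawing remains a $(\delta/L^2)$-drawing under an $L$-deformation, so $\X$ and $\X_L$ agree on both properties.

When drawings are impossible, many paths must pass near a single point.

\begin{lemma}\label{lem:ramsey}
Let $\ell\ge2$ and $0<\beta\le R$.
There is an integer $t$, depending only on $\X$, $\ell$, and $R/\beta$, for which the following hold.
All paths lie in one $X\in\X$ and have length at most $R$.
\begin{enumerate}
\item[(a)] Suppose $\X$ has no thetas.
For $p=1,\dots,t$, let $\alpha_p$ be a path from $a$ to $m_p$, and let $\omega_p$ be a path from $m_p$ to $b$.
Then some point is within $\beta$ of both $\alpha_p$ and $\omega_p$ for $\ell$ values of $p$.
\item[(b)] Suppose $\X$ has no cliques.
For $1\le i<j\le t$, let $\gamma_{ij}$ be a path from $v_i$ to $v_j$.
Then there are indices $i_1<j_1<\dots<i_\ell<j_\ell$ and a point within $\beta$ of every $\gamma_{i_pj_p}$.
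\end{enumerate}
\end{lemma}
\begin{proof}
On each path $\gamma$, mark $\lceil6R/\beta\rceil+1$ equally spaced points $\gamma^0,\gamma^1,\dots$, including the ends.
Call two marks \emph{close} if they are within $\beta/2$.
Two paths with no close marks are at least $\beta/6$ apart.

For (a), color each pair $p<q$ by a triple $(\mu,\nu,+)$ such that $\alpha_p^\mu$ is close to $\omega_q^\nu$, or by a triple $(\mu,\nu,-)$ such that $\omega_p^\mu$ is close to $\alpha_q^\nu$.
Color it blank if there is no such triple.
A set of $s$ indices with all pairs blank gives a $(\beta/6R)$-drawing of $K_{2,s}$, so $s$ is bounded.
For large $t$, Ramsey's theorem therefore gives indices, renamed $0,\dots,\ell+1$, whose pairs all have the same nonblank color.
By symmetry, say it is $(\mu,\nu,+)$, and let $w=\alpha_0^\mu$.
For $1\le p\le\ell$, the mark $\omega_p^\nu$ is close to $w$, and both $\alpha_p^\mu$ and $w$ are close to $\omega_{\ell+1}^\nu$.

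For (b), a set of four indices splits into two pairs $e,f$, with the least index in $e$, in one of three patterns: separated, nested, or crossing.
Color the set by a pattern and a pair $(\mu,\nu)$ such that $\gamma_e^\mu$ is close to $\gamma_f^\nu$, or else blank.
As before, we get indices $0,\dots,N$ with $N=3\ell+2$ on which the color is constant and nonblank.
Consider the pairs $f=(i,i+2)$ for $i=2,5,\dots,3\ell-1$.
If the pattern is separated, every $\gamma_f^\nu$ is close to $\gamma_{01}^\mu$.
If it is nested, every $\gamma_f^\nu$ is close to $\gamma_{0N}^\mu$.
If it is crossing, every $\gamma_f^\nu$ is within $\beta$ of $\gamma_{1N}^\nu$, because both are close to $\gamma_{0,i+1}^\mu$.
\end{proof}

\section{From Hubs to Filtrations}
\label{sec:hubs}

In this section we reduce the construction of a model to a counting problem.
Let $Q\subset X$ be finite, let $r>0$, and let $0<\e\le1$.
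A \textbf{short pair} is an unordered pair $x,y\in Q$, possibly with $x=y$, such that $d(x,y)\le r$.

\begin{definition}
An \textbf{$\e$-hub map} for $Q$ at scale $r$ assigns to each short pair a point $h(x,y)\in X$ with
\[
  d(x,h(x,y))+d(h(x,y),y)\le(1+\e)r.
\]
Its \textbf{hub matrices} are the matrices $(h(x_i,x_j))_{0\le i,j\le k}$ of the tuples $(x_0,\dots,x_k)\in Q^{k+1}$ of diameter at most $r$.
A class $\X$ \textbf{admits the exponent} $a\ge1$ if for every $\e$ there is a $C$ such that every finite subset $Q$ of a member of $\X$ has, at every scale, an $\e$-hub map with at most $C|Q|^a$ distinct hub matrices.
\end{definition}

\subsection{A Single Scale}

\begin{lemma}\label{lem:one_scale}
Suppose $Q$ has an $\e$-hub map at scale $r$ with $N$ hub matrices.
Then there are a complex $\K$ of dimension at most $k$ with $O_{k,\e}(N)$ simplices, and simplicial maps
\[
  f:\sd\rips_r(Q)^{(k)}\to\K
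  \quad\text{and}\quad
  g:\sd\K\to\rips_{(1+3\e)r}(Q),
\]
such that $g\circ f$ is homotopic to the inclusion.
\end{lemma}
\begin{proof}
Let $\rho(x,y)$ be $d(x,h(x,y))$ rounded up to a multiple of $\e r$.
Define the \emph{container} of a simplex $\sigma\in\rips_r(Q)^{(k)}$ to be
\[
  U(\sigma):=Q\cap\bigcup_{x\in\sigma}\ \bigcap_{y\in\sigma}\ball\bigl(h(x,y),\rho(x,y)\bigr).
\]
It contains $\sigma$.
If two of its points lie in the terms indexed by $x$ and by $y$, then their distance is at most $\rho(x,y)+\rho(y,x)\le(1+3\e)r$.

The vertices of $\K$ are the distinct containers.
Its simplices are the sets $\{U(\sigma_0),\dots,U(\sigma_j)\}$ for chains $\sigma_0\subset\dots\subset\sigma_j$, and $f(\sigma):=U(\sigma)$.
Every simplex of $\K$ is a face of
\[
  \bigl\{U(\{x_0\}),\ U(\{x_0,x_1\}),\ \dots,\ U(\{x_0,\dots,x_k\})\bigr\}
\]
for some tuple of diameter at most $r$.
This set is determined by the hub matrix of the tuple and the numbers $\rho(x_i,x_j)$, each of which takes $O(1/\e)$ values.
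The size bound follows.

The containers in a simplex $\tau$ of $\K$ have a common point, since they all contain $\sigma_0$.
Let $g(\tau)$ be such a point.
For a chain $\tau_0\subset\dots\subset\tau_j$, all the points $g(\tau_i)$ lie in any one container of $\tau_0$, so $g$ is simplicial.

Finally, assign to a chain $\sigma_0\subset\dots\subset\sigma_j$ the union of the full simplices on $U(\sigma_0),\dots,U(\sigma_j)$.
This is a cone with apex at any point of $\sigma_0$.
The assignment is monotone and carries both $g\circ f$ and the inclusion, so the Carrier Lemma applies.
\end{proof}

\subsection{All Scales}

We now join the complexes of different scales.
Nets keep the size independent of the spread of the input, as they do in~\cite{sheehy}.

\begin{lemma}\label{lem:all_scales}
If $\X$ admits the exponent $a$, then for every $c>1$, every $n$-point subset $P$ of a member of $\X$ has a $(c,k)$-model of size $O(n^a)$.
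\end{lemma}
\begin{proof}
Choose $\e\le1$ with $\lambda:=(1+2\e)(1+3\e)\le c$, and let $r_i:=\lambda^i$.
Working from large $i$ to small, choose nested sets $Q_{i+1}\subseteq Q_i\subseteq P$ such that $Q_i$ is a maximal subset with pairwise distances greater than $\e r_i$.
Call $q\in Q_i$ \emph{idle at level $i$} if no other point of $Q_i$ is within $r_{i+1}$ of it, and \emph{active} otherwise.
A point that is idle at level $i$ belongs to $Q_{i+1}$.

Let $n_i$ be the number of active points.
Joining active points at distance at most $r_{i+1}$ gives a graph with no isolated vertices, which has a dominating set of size at most $n_i/2$.
So $Q_i$ is covered by at most $|Q_i|-n_i/2$ balls of radius $r_{i+1}$.
Fix $\ell$ with $\e\lambda^\ell\ge2\lambda$.
Each of these balls contains at most one point of $Q_{i+\ell}$.
Therefore $n_i\le2(|Q_i|-|Q_{i+\ell}|)$, and
\begin{equation}\label{eq:active}
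  \sum_i n_i\le2\ell n.
\end{equation}

\emph{The complexes.}
We use the levels $i_0\le i\le i_1$, where $r_{i_0+1}$ is less than every positive distance in $P$ and $\e r_{i_1}\ge\diam P$.
Apply Lemma~\ref{lem:one_scale} to the active points of $Q_i$ at scale $(1+2\e)r_i$.
Add the idle points as isolated vertices, on which both maps are the identity.
Call the result $\K_i,f_i,g_i$.
A nearest point map $\pi_i:P\to Q_i$ induces a simplicial map $\rips_{r_i}(P)\to\rips_{(1+2\e)r_i}(Q_i)$ that is contiguous to the inclusion in $\rips_{r_{i+1}}(P)$.
Put $F_i:=f_i\circ\sd\pi_i$.
Then $g_i\circ F_i$ is homotopic to the inclusion $\rips_{r_i}(P)^{(k)}\hookrightarrow\rips_{r_{i+1}}(P)$.

Let $\tK_i$ be obtained by gluing $\rips_{r_i}(P)$ to $\K_i$ along its $k$-skeleton using $F_i$.
This only adds cells of dimension greater than $k$.
The map $F_i$ extends to all of $\rips_{r_i}(P)$.
By homotopy extension, $g_i$ extends to $\tK_i$ so that the composite
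\begin{equation}\label{eq:factor}
  \rips_{r_i}(P)\xrightarrow{\,F_i\,}\tK_i\xrightarrow{\,g_i\,}\rips_{r_{i+1}}(P)
\end{equation}
is homotopic to the inclusion.
At the first level, $\tK_{i_0}=P$.
At the last level, $\K_{i_1}$ is a point and $\rips_{r_{i_1}}(P)$ is a simplex, so there we take $\tK_{i_1}:=\K_{i_1}$ instead.

\emph{The filtration.}
Let $\phi_i:=F_{i+1}\circ g_i:\tK_i\to\tK_{i+1}$.
On $\K_i$ it is homotopic to the simplicial map $F_{i+1}\circ\sd g_i:\sd^2\K_i\to\K_{i+1}$.
Let $\M_i$ be the simplicial mapping cylinder of the latter.
If $q$ is idle at both levels, then no other vertex maps to $q$, so its component of $\M_i$ is a path.
We replace that path by a single vertex shared by $\K_i$ and $\K_{i+1}$.
The model at the scales $r_i\le r<r_{i+1}$ is $P\cup\M_{i_0}\cup\dots\cup\M_{i-1}$.
It is constant before the first level and after the last.

To see that this is a model, extend the inclusion $\K_i\hookrightarrow\M_i\cup\tK_{i+1}$ to a cellular map $\phi_i'$ on $\tK_i$ that is homotopic to $\phi_i$.
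Attach $\tK_i\times[0,1]$ to $\M_i\cup\tK_{i+1}$ along $(\tK_i\times\{1\})\cup(\K_i\times[0,1])$ by $(x,s)\mapsto\phi_i'(x)$, and identify $\tK_i\times\{0\}$ with $\tK_i$.
All added cells have dimension greater than $k$.
At level $i$, the enlarged filtration deformation retracts to $\tK_i$, and its inclusions induce the maps $\phi_i$ on homology.
For $r_i\le r<r_{i+1}$, we have the maps
\[
  \rips_r(P)\hookrightarrow\rips_{r_{i+1}}(P)\to\tK_{i+1}
  \quad\text{and}\quad
  \tK_i\to\rips_{r_{i+1}}(P)\hookrightarrow\rips_{\lambda r}(P).
\]
By~\eqref{eq:factor} and the definition of $\phi_i$, they make the enlarged filtration a $\lambda$-approximation, and hence a $c$-approximation.

\emph{The size.}
A point of $Q_i$ that is not idle at both of the levels $i$ and $i+1$ is active at one of them.
So $\M_i$ adds $O(n_i^a+n_{i+1}^a)$ simplices.
By~\eqref{eq:active}, the total is $O(n^a)$.
\end{proof}

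Only the triangle inequality was used in this section.
In a doubling metric, geodesic or not, one can let $h(x,y)$ be a nearest point to $x$ or to $y$ in an $(\e r/2)$-net of $Q$.
Each $x_0$ then gives $O(1)$ hub matrices, and we recover Sheehy's linear bound.

\section{Hubs in Spaces without Thetas}
\label{sec:no_thetas}

Throughout this section, $\X$ has no thetas and $X\in\X$.
A ball may contain any number of well-separated points, so packing arguments are not available.
Instead, we show that points gather into a bounded number of small balls when they are pushed toward a root.

\subsection{Clustering}

All measures here have finite support, and $\|\nu\|$ is the total mass of $\nu$.
A \textbf{$(\rho,D)$-clustering} of $\nu$ is a family of nonempty subsets of its support, each of diameter at most $D$, at mutual distances greater than $\rho$.
Its mass is the measure of their union.

\begin{lemma}\label{lem:clusters}
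There is a constant $t$, depending only on $\X$, such that for every $\rho>0$, every measure $\nu$ on $X$ has a $(\rho,20\rho)$-clustering of mass at least $\|\nu\|/t$.
\end{lemma}
\begin{proof}
Fix $N$ and consider only nonzero measures with at most $N$ atoms.
For a subset $S$ of the support, let $S^\rho$ be the set of atoms within $\rho$ of $S$.
Let $G\ge1$ be the least number with the following property.
\begin{quote}
For every $\rho>0$ and every $\nu$ whose support has diameter at most $10\rho$, there is a nonempty set of atoms $S$ with $\diam S\le3\rho$ and $\nu(S^\rho)\le G\,\nu(S)$.
\end{quote}
Taking the heaviest atom shows that $G\le N$.
We will bound $G$ in terms of $\sqrt G$.

First, let $j$ be a positive integer, and suppose the support has diameter at most $10j\rho$.
Choose $S_0$ with $\diam S_0\le3j\rho$ and $\nu(S_0^{j\rho})\le G\,\nu(S_0)$, and let $S_{i+1}:=S_i^\rho$.
Some $i<j$ has $\nu(S_{i+1})\le G^{1/j}\nu(S_i)$.
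Keep $S_i$ as a cluster, delete $S_{i+1}$ from the measure, and repeat.
This gives a $(\rho,5j\rho)$-clustering of mass at least $G^{-1/j}\|\nu\|$.

Second, let $\nu$ be arbitrary.
Apply the first step with $j$ a large power of $2$, then apply it inside each cluster with $j/2$, and continue down to $j=4$.
Since $\frac14+\frac18+\dots=\frac12$, we get
\begin{equation}\label{eq:sqrt}
  \text{a $(\rho,20\rho)$-clustering of mass at least }\|\nu\|/\sqrt G.
\end{equation}

Third, suppose the support has diameter at most $10\rho$, and let $o$ be an atom.
For each atom $x$, let $\pi(x)$ be the point of $[x,o]$ at distance $\min\{\rho,d(x,o)\}$ from $x$.
The image of $\nu$ under $\pi$ has at most $N$ atoms.
By~\eqref{eq:sqrt}, it has a $(\rho/20,\rho)$-clustering $\{T_i\}$ of mass at least $\|\nu\|/\sqrt G$.
The sets $V_i:=\pi^{-1}(T_i)$ have diameter at most $3\rho$.

Let $t$ be given by Lemma~\ref{lem:ramsey}(a) for $\ell=2$, $R=10\rho$, and $\beta=\rho/120$.
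We claim that no atom $y$ lies in $t$ of the sets $V_i^\rho$.
Otherwise, choose $x_i\in V_i$ within $\rho$ of $y$ for $t$ values of $i$.
Let $\alpha_i$ follow $[y,x_i]$ and then $[x_i,o]$ as far as $\pi(x_i)$.
Let $\omega_i$ be the rest of $[x_i,o]$.
Some point $w$ is within $\beta$ of both $\alpha_i$ and $\omega_i$ for two values of $i$.
Since $\alpha_i\subseteq\ball(x_i,\rho)$, a point of $\omega_i$ within $\beta$ of $w$ is within $\rho+2\beta$ of $x_i$, and so within $2\beta$ of $\pi(x_i)$.
Thus $d(w,\pi(x_i))\le3\beta$ for both values of $i$.
Two of the clusters $T_i$ are then within $6\beta=\rho/20$, a contradiction.

It follows that $\sum_i\nu(V_i^\rho)\le t\|\nu\|\le t\sqrt G\sum_i\nu(V_i)$.
So some $V_i$ has $\nu(V_i^\rho)\le t\sqrt G\,\nu(V_i)$.
By minimality, $G\le t\sqrt G$.
Hence $\sqrt G\le t$ for every $N$, and~\eqref{eq:sqrt} proves the lemma.
\end{proof}

The next lemma replaces rounding to a net.

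\begin{lemma}\label{lem:rounding}
For every measure $\nu$ on $X$ and every $\rho>0$, there is a map $\psi:X\to X$ that moves points by at most $81\rho$ and satisfies
\[
  \sum_w\nu(w)\,\bigl|\psi(\ball(w,\rho))\bigr|^q\le C_q\|\nu\|
\]
for all $q\ge1$, where $C_q$ depends only on $\X$ and $q$.
\end{lemma}
\begin{proof}
We work in rounds.
In each round, Lemma~\ref{lem:clusters} gives a $(4\rho,80\rho)$-clustering of the atoms that have not yet been in a cluster.
For each cluster, $\psi$ sends all unassigned points within $\rho$ of it to one fixed point of the cluster.
Points that are never assigned are fixed by $\psi$.

A ball of radius $\rho$ comes within $\rho$ of at most one cluster in each round.
If $w$ is in a cluster in round $j$, then all of $\ball(w,\rho)$ is assigned by the end of that round, so its image has at most $j$ points.
Such atoms have mass at most $(1-1/t)^{j-1}\|\nu\|$.
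We may take $C_q=\sum_{j\ge1}j^q(1-1/t)^{j-1}$.
\end{proof}

\subsection{Rooted Hubs}

Rescale so that $r=1$, fix $0<\e\le1$, and let $M:=1+1/\e$.
For $d(u,v)\le1$, define the \textbf{excess} of a point $z$ by
\[
  e_{uv}(z):=\max\{0,\ d(u,z)+d(z,v)-1\}.
\]
This function is $2$-Lipschitz, and it is at most $e_{uv}(z)$ everywhere on $[u,z]$.
Given a root $o\in X$, the \textbf{rooted hub} $h_o(u,v)=h_o(v,u)$ is a chosen point $z$ that minimizes
\[
  d(z,o)+M\,e_{uv}(z).
\]
It exists because closed balls are compact.
Comparing $z$ with $u$ gives
\[
  M e_{uv}(z)\le d(u,o)-d(z,o)\le d(u,z)\le1+e_{uv}(z).
\]
So $d(z,o)\le d(u,o)$ and $e_{uv}(z)\le\e$.

The rooted hubs of a simplex are controlled by a single vertex, namely the one farthest from some root $o'$.
This root need not be the one used to define the hubs.

\begin{lemma}\label{lem:rooted}
Let $x,o,o'\in X$ with $d(x,o)\le82$ and $d(x,o')\le82$.
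For every $0<\rho\le1$, the set
\[
  W(x,o,o'):=\bigl\{h_o(u,v):\ \diam\{x,u,v\}\le1\ \text{and}\ d(v,o')\le d(x,o')\bigr\}
\]
is covered by a number of balls of radius $\rho$ that depends only on $\X$, $\e$, and $\rho$.
\end{lemma}
\begin{proof}
It suffices to bound the number of points $z_p=h_o(u_p,v_p)$ of this set with pairwise distances greater than $\rho$.
Let $\beta:=\rho/(16M)$.
We apply Lemma~\ref{lem:ramsey}(a) twice, with $R=83$.
Let $t_1$ be its constant for $\ell=2$, and suppose the number of points reaches its constant for $\ell=t_1$.

First use the paths $[x,u_p]$ and $[u_p,v_p]\cup[v_p,o']$.
Some point $w$ is within $\beta$ of both paths for $t_1$ values of $p$.
For these values, we claim that $e_{u_pv_p}(w)\le4\beta$.
If $w$ is within $\beta$ of $[u_p,v_p]$, this follows from~\eqref{eq:near}.
Otherwise $w$ is within $\beta$ of $[v_p,o']$, and
\[
  d(v_p,w)+d(w,o')\le d(v_p,o')+2\beta\le d(x,o')+2\beta\le d(x,w)+d(w,o')+2\beta.
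\]
Since $w$ is also within $\beta$ of $[x,u_p]$, we get
\[
  d(u_p,w)+d(w,v_p)\le d(u_p,w)+d(w,x)+2\beta\le1+4\beta.
\]

For these $t_1$ values, now use the paths $[w,u_p]\cup[u_p,z_p]$ and $[z_p,o]$.
Some point $w'$ is within $\beta$ of both paths for two values of $p$.
On the first path the excess is at most $e_{u_pv_p}(z_p)+4\beta$, so $e_{u_pv_p}(w')\le e_{u_pv_p}(z_p)+6\beta$.
The minimality of $z_p$ gives $d(z_p,o)-d(w',o)\le6M\beta$.
Applying~\eqref{eq:near} to $[z_p,o]$, we get
\[
  d(z_p,w')\le d(z_p,o)-d(w',o)+2\beta\le8M\beta=\rho/2.
\]
So two of the points $z_p$ are within $\rho$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exponent_one}
A class with no thetas admits the exponent $1$.
\end{lemma}
\begin{proof}
Let $|Q|=n$ and $r=1$.
Let $\psi_1$ be given by Lemma~\ref{lem:rounding} for the counting measure on $Q$ and radius $1$.
The \emph{roots} of $x\in Q$ are the points of $O_x:=\psi_1(\ball(x,1))$.
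They are within $82$ of $x$.

Let $\rho:=\e/81$ and $q:=(k+1)^2$.
By Lemma~\ref{lem:rooted}, there is a set $Y_x$ of $O(|O_x|^2)$ points whose balls of radius $\rho$ cover $W(x,o,o')$ for all $o,o'\in O_x$.
Define a measure $\nu$ by placing mass $|Y_x|^{q-1}$ on each point of $Y_x$, for each $x\in Q$.
By the choice of $\psi_1$,
\[
  \|\nu\|=\sum_{x\in Q}|Y_x|^q=O\Bigl(\sum_{x\in Q}|O_x|^{2q}\Bigr)=O(n).
\]
Let $\psi_2$ be given by Lemma~\ref{lem:rounding} for $\nu$ and $\rho$.
Order $Q$, and for each short pair $u\le v$ define
\[
  h(u,v):=\psi_2\bigl(h_{\psi_1(u)}(u,v)\bigr).
\]
Since $\psi_2$ moves points by at most $\e$, these hubs have excess at most $3\e$.
As $\e$ is arbitrary, it remains to count the hub matrices.

Given a tuple $(x_0,\dots,x_k)$ of diameter at most $1$, let $x$ be its entry farthest from $o':=\psi_1(x_0)$.
Every $\psi_1(x_i)$ lies in $O_x$.
So every rooted hub used for this tuple lies in $W(x,o,o')$ for some $o\in O_x$.
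Hence all $q$ entries of the hub matrix lie in $\bigcup_{w\in Y_x}\psi_2(\ball(w,\rho))$.
By convexity, the number of hub matrices is at most
\[
  \sum_{x\in Q}\Bigl(\sum_{w\in Y_x}\bigl|\psi_2(\ball(w,\rho))\bigr|\Bigr)^q
  \le\sum_{x\in Q}|Y_x|^{q-1}\sum_{w\in Y_x}\bigl|\psi_2(\ball(w,\rho))\bigr|^q
  \le C_q\|\nu\|=O(n).\qedhere
\]
\end{proof}

\section{Hubs in Spaces without Cliques}
\label{sec:no_cliques}

When there are thetas, one vertex no longer controls all the hubs of a simplex.
We show that $\half+1$ free choices are enough.

\subsection{Ranked Hubs}

A \textbf{ranked} hub map assigns to each short pair an integer rank along with its point.
Here a hub means the point together with the rank.
The map has \textbf{width} $s$ if the following conditions hold.
\begin{enumerate}
\item[(R1)] For each $x\in Q$, there are at most $s$ hubs of the form $h(x,y)$.
\item[(R2)] For each hub $z$, there are at most $s$ hubs $z'$ of rank at most that of $z$ such that $z=h(x,y)$ and $z'=h(x,y')$ for some $x,y,y'$.
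\item[(R3)] For each short pair, $h(x,x)$ or $h(y,y)$ has rank at most that of $h(x,y)$.
\end{enumerate}

\begin{lemma}\label{lem:count}
A ranked hub map of width $s$ on $n$ points has $O_k\bigl(n^{\half+1}s^{(k+1)^2}\bigr)$ hub matrices.
\end{lemma}
\begin{proof}
Write $h_{ij}:=h(x_i,x_j)$.
At the cost of a factor $(k+1)!$, we may assume the tuple is ordered as follows.
The entry $h_{00}$ has the largest rank on the diagonal.
For $1\le p\le\half$, the \emph{pivot} $h_{2p-1,2p}$ has the largest rank among the $h_{ij}$ with $2p-1\le i<j$.

There are $n$ choices for $x_0$, and then $s$ choices for each $h_{0j}$ by (R1).
By (R3), the rank of $h_{jj}$ is at most that of $h_{0j}$, so (R2) leaves $s$ choices for $h_{jj}$.
There are at most $ns$ hubs in all, and hence at most $ns$ choices for each pivot.
Any other entry $h_{ij}$ with $1\le i<j$ shares the point $x_i$ with the pivot numbered $\lceil i/2\rceil$, whose rank is at least as large.
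By (R2), it has $s$ choices.
\end{proof}

\subsection{A Hierarchy of Hubs}

\begin{lemma}\label{lem:hierarchy}
Suppose $\X$ has no cliques, and fix $0<\e\le1$ and an integer $m\ge1$.
Every $n$-point subset $Q$ of a space $X\in\X$ has, at every scale, a ranked $\e$-hub map of width $O(n^{2/m})$.
Consequently, $\X$ admits every exponent greater than $\half+1$.
\end{lemma}
\begin{proof}
Rescale so that $r=1$, and set
\[
  \theta:=(2n)^{1/m},\qquad n_j:=n\,\theta^{1-j},\qquad R_j:=4^{m+2-j},\qquad \delta_j:=\e\,4^{-j}.
\]
For $w\in A\subseteq X$, let $Q(A,w,R)$ be the set of points of $Q$ joined to $w$ by a path in $A$ of length at most $R$.
We will construct finite sets $Z_1,\dots,Z_m$.
They determine $A_1:=X$ and $A_{j+1}:=\{w\in A_j:d(w,Z_j)>\delta_j\}$.
We require the following for every $w\in A_j$.
\begin{enumerate}
\item[(i)] If $j\le m+1$, then $|Q(A_j,w,R_j)|\le n_j$.
\item[(ii)] If $j\le m$, then $O(\theta^2)$ points of $Z_j$ are joined to $w$ by paths in $A_j$ of length at most $4$.
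\end{enumerate}

\emph{Constructing $Z_j$.}
Property (i) is trivial for $j=1$.
Assume it for some $j\le m$, and write $R:=R_{j+1}\ge4$.
Start with $Z_j$ empty.
At step $b=1,2,\dots$, let $A^b$ be the set of points of $A_j$ farther than $\delta_j$ from the current $Z_j$.
Choose $v_b\in A^b$ such that $T_b:=Q(A^b,v_b,R)$ has more than $n_{j+1}$ points, and stop if there is none.
For each $a<b$ with $T_a\cap T_b\ne\emptyset$, join $v_a$ to $v_b$ through a common point by a path $\gamma_{ab}\subseteq A^a$ of length at most $2R$.
Add $O(R/\delta_j)$ points of $\gamma_{ab}$ to $Z_j$ so that all of $\gamma_{ab}$ is within $\delta_j/2$ of them.

If $a<b<a'<b'$, then $\gamma_{a'b'}\subseteq A^{a'}$ is farther than $\delta_j/2$ from $\gamma_{ab}$.
Let $t$ be given by Lemma~\ref{lem:ramsey}(b) for $\ell=2$, length $2R$, and $\beta=\delta_j/4$.
Then no point of $Q$ lies in $t$ of the sets $T_b$, since otherwise all the paths among those $t$ indices would be defined.
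The sets $T_b$ are nonempty, so the process stops.
When it does, (i) holds for $j+1$.

To prove (ii), suppose a point of $\gamma_{ab}$ is joined to $w$ by a path in $A_j$ of length at most $4$.
Since $4+2R+R\le R_j$, both $T_a$ and $T_b$ lie in $Q(A_j,w,R_j)$.
By (i), at most $tn_j/n_{j+1}=t\theta$ indices $b$ have $T_b$ in this set.
So there are at most $(t\theta)^2$ such paths, and each contributed $O(1)$ points to $Z_j$.

\emph{Choosing the hubs.}
For a short pair $x,y$, let
\[
  E_j(x,y):=\{w\in X: d(x,w)+d(w,y)\le1+4\delta_j\}.
\]
Since $n_{m+1}=1/2$, property (i) shows that $A_{m+1}$ contains no point of $Q$.
So $x$ is within $\delta_j$ of $Z_j$ for some $j$, and then $Z_j$ meets $E_j(x,y)$.
Let the rank be the least $j$ for which $Z_j$ meets $E_j(x,y)$, and let $h(x,y)$ be a point of the intersection.
As $4\delta_j\le\e$, this is an $\e$-hub map.

If the rank is $j$, then $E_j(x,y)\subseteq A_j$.
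Indeed, suppose a point of $E_j(x,y)$ were within $\delta_i$ of some $z\in Z_i$ with $i<j$.
Then $z\in E_i(x,y)$, because $4\delta_j+2\delta_i\le4\delta_i$, which contradicts the choice of $j$.
The geodesics from $h(x,y)$ to $x$ and to $y$ stay in $E_j(x,y)$.
So they lie in $A_j$, and they have length at most $2$.

Now (R1) follows from (ii) with $w=x$, summed over the $m$ ranks.
In (R2), the path from $z$ through $x$ to $z'$ has length at most $4$ and lies in $A_{j'}$, where $j'$ is the rank of $z'$.
So (R2) follows from (ii) with $w=z$.
For (R3), suppose $h(x,y)$ has rank $j$ and is at least as close to $x$ as to $y$.
Then it lies in $E_j(x,x)$, so $h(x,x)$ has rank at most $j$.

The last statement follows from Lemma~\ref{lem:count} by taking $m$ large.
\end{proof}

\subsection{Minor-Free Graphs}

For minor-free graphs the width can be made constant.
We use the following theorem of Bourneuf and Pilipczuk.

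\begin{theorem}[\cite{bp}]\label{thm:bp}
For every $\rho>0$, the vertices of an edge-weighted $K_t$-minor-free graph have a totally ordered partition into parts of diameter at most $\rho$ with the following property.
For every part $Y$ and every $R>\rho$, the number of parts $Y'$ that can be reached from $Y$ by a path of length at most $R$ avoiding all parts earlier than $Y'$ is bounded by a function of $t$ and $R/\rho$.
\end{theorem}

\begin{lemma}\label{lem:minor_free}
For $t\ge5$, the class of $K_t$-minor-free metric graphs admits the exponent $\half+1$.
\end{lemma}
\begin{proof}
Subdivide edges so that the points of $Q$ are vertices.
This creates no $K_t$ minor.
Apply Theorem~\ref{thm:bp} with $\rho=\e r/2$ and $R=2r$, and fix a representative vertex in each part.
For a short pair $x,y$, take the earliest part that contains a vertex $w$ with $d(x,w)+d(w,y)\le r$.
Let $h(x,y)$ be its representative, ranked by the position of the part.
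This is an $\e$-hub map.

All vertices of $[x,w]$ and $[w,y]$ satisfy the same inequality as $w$, so these paths avoid all earlier parts.
As in Lemma~\ref{lem:hierarchy}, one such path gives (R1) and two such paths give (R2), now with constant width.
If $w$ is at least as close to $x$ as to $y$, then $2d(x,w)\le r$, which gives (R3).
Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{From Drawings to Persistent Homology}
\label{sec:lower}

We first exhibit two families of metric graphs with many persistent classes.
Then we show that a drawing can be deformed into an almost isometric copy of the corresponding graph.

\subsection{Two Families of Graphs}

For $m\ge2$, let $\Theta_m$ consist of two vertices joined by $m$ edges of length $1$.
Let $\Gamma_m$ be the complete $(k+1)$-partite graph with parts of size $m$ and edges of length $1$.
As metric graphs, both have diameter at most $3$.

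\begin{lemma}\label{lem:two_graphs}
There are sets $P\subset\Theta_m$ and $P'\subset\Gamma_m$ of $(k+1)m$ points with the following properties.
\begin{enumerate}
\item[(a)] For $\frac{k+1}{k+2}\le r<1$, the complex $\rips_r(P)$ is constant and has $k$th Betti number $(m-1)^{\half+1}$.
\item[(b)] For $1\le r<2$, the complex $\rips_r(P')$ is constant and has $k$th Betti number $(m-1)^{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a field, the reduced homology of a join of two complexes is the tensor product of their reduced homologies, with degrees raised by one.
For (b), let $P'$ be the vertex set.
The complex is the join of $k+1$ discrete sets of size $m$.

For (a), take the points at positions $\frac{i}{k+2}$ on each edge, for $1\le i\le k+1$.
Points at positions $s$ and $s'$ on different edges are at distance $1-|s+s'-1|$.
So two points of $P$ are at distance $1$ if they lie on different edges and $i+i'=k+2$.
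All other distances are at most $\frac{k+1}{k+2}$.

The complex is therefore a join with one factor for each set $\{i,k+2-i\}$.
When $i\ne k+2-i$, the factor consists of two simplices on $m$ vertices joined by a perfect matching.
It is homotopy equivalent to a wedge of $m-1$ circles.
For odd $k$, there are $(k+1)/2$ such factors.
For even $k$, there are $k/2$ of them, and one further factor consisting of $m$ isolated points.
In both cases there are $\half+1$ factors, and the reduced homology lies in degree $k$.
\end{proof}

\subsection{Deforming a Drawing}

A \textbf{$\delta$-fat copy} of a finite loopless multigraph $\Gamma$ consists of a set $Y_v\subset X$ for each vertex and a path $\gamma_e$ for each edge.
Each $Y_v$ is a finite union of paths of length at most $1$ starting at a point $y_v$.
For $e=vw$, the path $\gamma_e$ runs from $Y_v$ to $Y_w$ and has length at most $1$.
Any two of these sets and paths are at least $\delta$ apart, except for $Y_v$ and $\gamma_e$ when $v$ is an end of $e$.

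\begin{lemma}\label{lem:fat}
If $\X$ has thetas, then for some $\delta>0$, every $\Theta_m$ has a $\delta$-fat copy in a rescaled member of $\X$.
If $\X$ has cliques, then the same holds for all finite simple graphs.
\end{lemma}
\begin{proof}
Suppose $\X$ has cliques.
Subdivide each edge of the given graph into three, and take a $\delta$-drawing of the result, rescaled to scale $1$.
Let $Y_v$ be the union of the paths at $v$, and let $\gamma_e$ be the middle path of $e$.

Suppose $\X$ has thetas.
Take a $\delta$-drawing of $K_{2,m}$ at scale $1$ with $\delta\le1$, with paths $\alpha_p$ from $a$ to $m_p$ and $\omega_p$ from $m_p$ to $b$.
Note that $d(a,\omega_p)\ge\delta$.
Let $a_p$ be the first point of $\alpha_p$ at distance $\delta/4$ from $\omega_p$.
Let $Y_a$ be the union of the parts of the $\alpha_p$ from $a$ to $a_p$, and let $Y_b$ be the union of the $\omega_p$.
Then $d(Y_a,Y_b)\ge\delta/4$.
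Let $\gamma_p$ be a geodesic of length $\delta/4$ from $a_p$ to $\omega_p$.
For $p\ne q$, the path $\gamma_p$ stays within $\delta/4$ of $\alpha_p$, and $\gamma_q$ stays within $\delta/4$ of $\omega_q$.
So they are at least $\delta/2$ apart, and the copy is $(\delta/4)$-fat.
\end{proof}

\begin{lemma}\label{lem:deform}
For all $\delta,\kappa\in(0,1]$ there is an $L$ with the following property.
Let $\Gamma$ be a metric graph with unit edges and diameter at most $3$ that has a $\delta$-fat copy in $X$.
Then there are an $L$-deformation $(X,d')$ and a map $\iota:\Gamma\to X$ such that, for all $x,y\in\Gamma$,
\[
  d_\Gamma(x,y)\le d'(\iota(x),\iota(y))\le d_\Gamma(x,y)+\kappa.
\]
\end{lemma}
\begin{proof}
We first straighten each path $\gamma_e$, where $e=vw$.
Let $d_e$ be the length metric obtained by weighting arclength by
\[
  1+\tfrac8\delta\min\bigl\{1,\ \tfrac8\delta\,d(\cdot,\gamma_e)\bigr\}.
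\]
Then $d\le d_e\le(1+8/\delta)d$.
Let $\gamma_e':[0,1]\to X$ be a $d_e$-shortest path from $Y_v$ to $Y_w$, with constant $d_e$-speed.
Its $d_e$-length $\ell_e$ lies in $[\delta,1]$.
The path stays within $\delta/4$ of $\gamma_e$.
Otherwise it would have a subpath of $d$-length $\delta/8$ on which the weight is $1+8/\delta$, forcing $\ell_e>1$.

Let $Y$ be the union of all the $Y_v$ and $\gamma_e'$.
Define $\pi:Y\to\Gamma$ by sending $Y_v$ to $v$ and $\gamma_e'(s)$ to the point at position $s$ on $e$.
On $Y_v\cup\gamma_e'\cup Y_w$, this position equals $\min\{1,d_e(\cdot,Y_v)/\ell_e\}$.
That function is $L_0$-Lipschitz for $d$, where $L_0:=(1+8/\delta)/\delta$.
Two points of $Y$ that lie in no common set of this form are at least $\delta/2$ apart, and $L_0\delta/2\ge3\ge\diam\Gamma$.
So $\pi$ is well defined and $L_0$-Lipschitz.

Let $d'(x,y)$ be the infimum of the costs of finite chains of steps from $x$ to $y$, where the steps are of three kinds.
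\begin{enumerate}
\item A step between any two points costs $L_0$ times their distance.
\item A step from $\gamma_e'(s)$ to $\gamma_e'(s')$ costs $|s-s'|$.
\item A step along one of the paths forming $Y_v$ costs $\kappa/8$ times the length traveled.
\end{enumerate}
Then $(\kappa/8)d\le d'\le L_0d$.
Each step is traced by a path along which it can be subdivided at no extra cost.
So $d'$ is a length metric, and hence an $L$-deformation for $L=\max\{L_0,8/\kappa\}$.

In a chain between points of $Y$, we can merge consecutive steps of the first kind.
All steps then have both ends in $Y$, and each costs at least the distance in $\Gamma$ between the images of its ends.
Thus $d'(x,y)\ge d_\Gamma(\pi(x),\pi(y))$ on $Y$.

Let $\iota$ send a vertex $v$ to $y_v$ and an interior point of $e$ to the corresponding point of $\gamma_e'$.
The lower bound follows because $\pi\circ\iota$ is the identity.
A shortest path in $\Gamma$ meets at most four vertices, and crossing a set $Y_v$ costs at most $\kappa/4$.
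This gives the upper bound.
\end{proof}

\section{Theoretical Guarantees}
\label{sec:guarantees}

\subsection{The Trichotomy}

Let $S_k(\X,c,n)$ be the least $S$ such that every set of at most $n$ points in a member of $\X$ has a $(c,k)$-model of size at most $S$.
It is at least $n$, and the $k$-skeleton of the Vietoris--Rips filtration shows that it is $O(n^{k+1})$.
Implied constants below may depend on everything except $n$.

\begin{theorem}\label{thm:main}
Let $\X$ be a class of spaces and let $k\ge1$.
Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $\X$ has no thetas.
Then, for all $L\ge1$ and $c>1$,
\[
  S_k(\X_L,c,n)=\Theta(n).
\]
\item[(II)] $\X$ has thetas but no cliques.
Then, for all $L\ge1$, $c>1$, and $\eta>0$,
\[
  S_k(\X_L,c,n)=O\bigl(n^{\half+1+\eta}\bigr).
\]
For $1<c<\sqrt{(k+2)/(k+1)}$ and all sufficiently large $L$, it is $\Omega\bigl(n^{\half+1}\bigr)$.
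\item[(III)] $\X$ has cliques.
Then, for $1<c<\sqrt2$ and all sufficiently large $L$,
\[
  S_k(\X_L,c,n)=\Theta\bigl(n^{k+1}\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The class $\X_L$ falls in the same case as $\X$.
The upper bounds in (I) and (II) follow from Lemma~\ref{lem:all_scales} together with Lemmas~\ref{lem:exponent_one} and~\ref{lem:hierarchy}, respectively.

For the lower bound in (II), choose $\kappa>0$ with $c^2r<1$, where $r:=\frac{k+1}{k+2}+\kappa$.
By Lemmas~\ref{lem:fat} and~\ref{lem:deform}, there is an $L$ such that, for every $m$, the set $P$ of Lemma~\ref{lem:two_graphs}(a) has a copy $\iota(P)$ in a rescaled member of $\X_L$.
In this copy no distance decreases, and none increases by more than $\kappa$.
So $\rips_r(\iota(P))$ and $\rips_{c^2r}(\iota(P))$ both equal the complex in that lemma.
Rescaling does not affect the size of models.
Lemma~\ref{lem:rank} with $m=\lfloor n/(k+1)\rfloor$ now gives the bound.
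The proof for (III) is the same, using Lemma~\ref{lem:two_graphs}(b) and $r:=1+\kappa$ with $c^2r<2$.
\end{proof}

\begin{corollary}\label{cor:linear}
The following are equivalent for a class of spaces $\X$.
\begin{enumerate}
\item $\X$ has no thetas.
\item $S_k(\X_L,c,n)=O(n)$ for all $k\ge1$, $L\ge1$, and $c>1$.
\item $S_2(\X_L,1.1,n)=o(n^2)$ for all $L\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
This follows from Theorem~\ref{thm:main}, because $1.1^2<4/3$.
\end{proof}

\subsection{Examples}

\paragraph*{Hyperbolic Spaces}
In a $\delta$-drawing of $K_{2,t}$ at scale $r$, the $t$ middle vertices lie in a ball of radius $r$ and are $\delta r$ apart.
So a class of bounded doubling dimension has no thetas.
Hyperbolicity allows us to assume doubling only locally.
Call $X$ \textbf{locally doubling} if, for each $r_0$, all balls of radius at most $r_0$ can be covered by a bounded number of balls of half the radius.

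\begin{corollary}\label{cor:hyperbolic}
Let $X$ be Gromov hyperbolic and locally doubling.
For all $k\ge1$ and $c>1$, every $n$-point subset of $X$ has a $(c,k)$-model of size $O(n)$.
This applies to $\Hyp^d$ and to the Cayley graph of any hyperbolic group.
\end{corollary}
\begin{proof}
Let $\Delta$ be the hyperbolicity constant.
Every point of a geodesic is within $\Delta|\log_2\ell|+1$ of any path of length $\ell$ with the same ends~\cite[Proposition~III.H.1.6]{bh}.
Consider a $\delta$-drawing of $K_{2,t}$ with $t\ge2$ at a scale $r\ge1/\delta$, with paths $\alpha_p$ from $a$ and $\omega_p$ to $b$.
Each $\alpha_p\cup\omega_p$ has length between $1$ and $2r$, so $[a,b]$ stays within $D:=\Delta\log_2(2r)+1$ of it.
By connectedness, some point of $[a,b]$ is within $D$ of both $\alpha_1$ and $\omega_1$.
This point is also within $D$ of $\alpha_2$ or of $\omega_2$.
Hence $\delta r\le2D$, which bounds $r$ in terms of $\delta$ and $\Delta$.
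Local doubling then bounds $t$, so $X$ has no thetas.
\end{proof}

\paragraph*{Planar Graphs and Surfaces}
For minor-free graphs, neither the deformation nor the loss of $\eta$ is needed.

\begin{corollary}\label{cor:planar}
Let $\X$ be the class of planar metric graphs, or of $K_t$-minor-free metric graphs for a fixed $t\ge5$.
Then $S_k(\X,c,n)=O(n^{\half+1})$ for every $c>1$.
This is tight for $c<\sqrt{(k+2)/(k+1)}$.
\end{corollary}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:minor_free} and~\ref{lem:all_scales}.
The graphs $\Theta_m$ are planar, so the lower bound follows from Lemmas~\ref{lem:two_graphs}(a) and~\ref{lem:rank}.
\end{proof}

These classes fall in case (II).
Halving the edges of $\Theta_m$ gives a $1$-drawing of $K_{2,m}$, and a fat copy of $K_t$ in a metric graph yields a $K_t$ minor.
Similarly, a fat copy of $K_t$ in a closed Riemannian surface can be pushed into the edges of a fine triangulation, which bounds $t$ in terms of the genus.
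So the upper bound of case (II) holds for all closed Riemannian surfaces of bounded genus, with constants independent of the metric.

\paragraph*{Products}
Take $t$ distinct geodesic rays $\xi_p$ from one point of $\Hyp^2$.
For $p\ne q$, they satisfy $d(\xi_p(s),\xi_q(s'))\ge s+s'-O_t(1)$.
Let $s$ range over $[0,r]$ with $r$ large.

In $\Hyp^2\times\Hyp^2$, the paths $(\xi_p(r-s),\xi_q(s))$ have length $\sqrt2\,r$, and those that differ in both indices are $r-O_t(1)$ apart.
They form a $\frac12$-drawing of $K_{t,t}$.
Subdividing each edge of a complete graph once makes it bipartite, so this space falls in case (III).

In $\Hyp^2\times\R$, the paths $(\xi_p(s),s)$ and $(\xi_p(s),2r-s)$ form a $\frac12$-drawing of $K_{2,t}$ in the same way.
Suppose a large complete graph had a $\delta$-drawing at some scale $r$.
Project it to $\Hyp^2$, which has no cliques.
By Lemma~\ref{lem:ramsey}(b), more than $8/\delta+1$ disjoint edges contain points that project to within $\delta r/4$ of one point.
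Their $\R$-coordinates lie in an interval of length $4r$, so two of these points are less than $\delta r$ apart, a contradiction.
Thus this space falls in case (II).

\paragraph*{The Loss in Case (II)}
The term $\eta$ cannot be removed from Theorem~\ref{thm:main}.
For $j\ge4$, take a finite connected $j$-regular graph of girth at least $j$, and join a new apex to all of its $n$ vertices.
Give all edges unit length.
For $1\le r<2$, the Vietoris--Rips complex of the original vertices is the original graph, whose first Betti number exceeds $(j/2-1)n$.
So this class does not have $(c,1)$-models of linear size for $c<\sqrt2$.

However, it has no cliques.
Each member has diameter at most $3$, so a $\delta$-drawing of $K_6$ has scale at most $3/\delta$.
The edges drawn through the apex pairwise share a vertex, so some $K_4$ avoids the apex.
Its image has length at most $18/\delta$ and is therefore a tree when $j>18/\delta$.
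This is impossible, because in any drawing of $K_4$ in a tree two disjoint edges meet.
The finitely many graphs with $j\le18/\delta$ exclude a common minor.

\section{Conclusions and Directions for Future Work}
\label{sec:conclusion}

We have classified geodesic geometries, up to bi-Lipschitz deformation, by the size needed to approximate their Vietoris--Rips filtrations.
Linear size does not require a bound on the number of well-separated points in a ball.
It requires only a bound on the number of short, well-separated routes between two points.

Several questions remain.
Our constants come from Ramsey's theorem and are far larger than those known for doubling metrics.
It would be useful to have explicit constants, and an $O(n\log n)$-time construction, in $\Hyp^d$.
We have also kept $k$ fixed, and we do not know whether a class with no thetas has approximations of linear size in all dimensions at once.

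Finally, the general lower bounds use a deformation and a small approximation factor.
For a particular metric in case (II) or (III), or for a larger factor, the optimal size may be smaller.
For planar graphs, it would be interesting to know exactly how the exponent falls as the factor grows.

\begin{thebibliography}{99}

\bibitem{alonso}
\'A.~J. Alonso.
\newblock A sparse multicover bifiltration of linear size.
\newblock In {\em Symposium on Computational Geometry}, 2025.

\bibitem{awerbuch}
B.~Awerbuch.
\newblock Complexity of network synchronization.
\newblock {\em Journal of the ACM}, 32(4):804--823, 1985.

\bibitem{br}
U.~Bauer and F.~Roll.
\newblock Gromov hyperbolicity, geodesic defect, and apparent pairs in Vietoris--Rips filtrations.
\newblock In {\em Symposium on Computational Geometry}, 2022.

\bibitem{bb}
L.~Beers and M.~B. Botnan.
\newblock Extremal Betti numbers and persistence in flag complexes.
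\newblock In {\em Symposium on Computational Geometry}, 2025.

\bibitem{bjorner}
A.~Bj\"orner.
\newblock Topological methods.
\newblock In {\em Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{blpp}
\'E.~Bonnet, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk.
\newblock Coarse balanced separators in fat-minor-free graphs.
\newblock arXiv:2604.11318, 2026.

\bibitem{bp}
R.~Bourneuf and Ma.~Pilipczuk.
\newblock Bounding $\varepsilon$-scatter dimension via metric sparsity.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms}, 2025. arXiv:2410.10191.

\bibitem{bh}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer, 1999.

\bibitem{cjs}
N.~J. Cavanna, M.~Jahanseir, and D.~R. Sheehy.
\newblock A geometric perspective on sparse filtrations.
\newblock In {\em Canadian Conference on Computational Geometry}, 2015.

\bibitem{ccggo}
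F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J. Guibas, and S.~Y. Oudot.
\newblock Proximity of persistence modules and their diagrams.
\newblock In {\em Symposium on Computational Geometry}, pages 237--246, 2009.

\bibitem{ctwy}
X.~Chen, R.~Tessera, X.~Wang, and G.~Yu.
\newblock Metric sparsification and operator norm localization.
\newblock {\em Advances in Mathematics}, 218(5):1496--1511, 2008.

\bibitem{ckr}
A.~Choudhary, M.~Kerber, and S.~Raghvendra.
\newblock Polynomial-sized topological approximations using the permutahedron.
\newblock {\em Discrete \& Computational Geometry}, 61(1):42--80, 2019.

\bibitem{chkz}
E.~Cohen, E.~Halperin, H.~Kaplan, and U.~Zwick.
\newblock Reachability and distance queries via 2-hop labels.
\newblock {\em SIAM Journal on Computing}, 32(5):1338--1355, 2003.

\bibitem{dfw}
T.~K. Dey, F.~Fan, and Y.~Wang.
\newblock Computing topological persistence for simplicial maps.
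\newblock In {\em Symposium on Computational Geometry}, 2014.

\bibitem{flmpp}
A.~Filtser, H.~Le, N.~M\"ahlmann, Ma.~Pilipczuk, and Mi.~Pilipczuk.
\newblock Fatness and flatness.
\newblock arXiv:2607.21474, 2026.

\bibitem{gp}
A.~Georgakopoulos and P.~Papasoglu.
\newblock Graph minors and metric spaces.
\newblock {\em Combinatorica}, 45(3):33, 2025.

\bibitem{goff}
M.~Goff.
\newblock Extremal Betti numbers of Vietoris--Rips complexes.
\newblock {\em Discrete \& Computational Geometry}, 46(1):132--155, 2011.

\bibitem{gks}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
\newblock Deciding first-order properties of nowhere dense graphs.
\newblock {\em Journal of the ACM}, 64(3):17, 2017.

\bibitem{hatcher}
A.~Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, 2002.

\bibitem{kw}
S.~Kisfaludi-Bak and G.~van Wordragen.
\newblock A quadtree, a Steiner spanner, and approximate nearest neighbours in hyperbolic space.
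\newblock arXiv:2305.01356, 2023.

\bibitem{mccabe}
K.~McCabe.
\newblock Lower bounds for approximating the Vietoris--Rips filtration.
\newblock arXiv:2607.06524, 2026.

\bibitem{no}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\newblock On nowhere dense graphs.
\newblock {\em European Journal of Combinatorics}, 32(4):600--617, 2011.

\bibitem{sheehy}
D.~R. Sheehy.
\newblock Linear-size approximations to the Vietoris--Rips filtration.
\newblock {\em Discrete \& Computational Geometry}, 49(4):778--796, 2013. arXiv:1203.6786.

\end{thebibliography}

\end{document}
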